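# Minimum+f Steiner cuts and constant-time sensitivity oracles for any fixed number of edge updates

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=(V,E)$ be a connected undirected multigraph on $n$ vertices. Let $S\subseteq V$ be a set of at least two *terminals*, and put $N=V\setminus S$ and $k=|N|$. The capacity $c(C)$ is the number of edges leaving $C$. A set $C$ *splits* $X$ if $X\cap C$ and $X\setminus C$ are nonempty. A *Steiner cut* is a set that splits $S$, and $\lambda$ is the least capacity of a Steiner cut. Space is counted in words of $\Theta(\log n)$ bits, and we assume $\lambda$ fits in $O(1)$ words.

### Previous results

Bhanja [5], generalizing results for $S=V$ [10] and $|S|=2$ [2], proved the following.

- In $O(n(k+1))$ space one can test in $O(1)$ time whether the least Steiner cut separating two query vertices has capacity $\lambda+1$, and report such a cut in $O(n)$ time.
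- After **two** edge failures or insertions, the Steiner mincut capacity can be returned in $O(1)$ time using $O(k^2+n)$ space. A cut can be reported in $O(n)$ time using $O(n(k+1))$ space.
- Every oracle for two updates needs $\Omega(k^2)$ bits.

He left $f>2$ updates open. Later work treats the extreme cases of $S$.

- For $|S|=2$, Baswana, Bhanja and Roy [3] store all minimum+1 cuts in $O(\min\{|E|,n\sqrt\lambda\})$ space. Ahi et al. [1] handle $f$ failures in space exponential in $\lambda+f$.
- Choudhary, Kumar and Saggi [8] give Monte Carlo oracles for $f$ updates, also in directed graphs, with query time $\tilde O(\mathrm{poly}(f))$. Their space is $\tilde O(f^2n^2)$ for $|S|=2$. For $S=V$ it is $\tilde O(f^2n^3)$, or $O(f\sigma^2)$ if updates are confined to $\sigma$ prescribed edges.

For general $S$ and fixed $f$, using $|S|-1$ copies of the oracle of [8] gives space $\tilde O(|S|n^2)$ and query time $\tilde O(|S|)$. The recent linear-space structure of [6] concerns exact mincuts and one failure.

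### New results

A *pattern* $\alpha=(A,B)$ puts the vertices of $A$ *in* and those of a disjoint set $B$ *out*. Its domain is $A\cup B$. A set $C$ *obeys* $\alpha$ if $A\subseteq C\subseteq V\setminus B$. Let $\mu(\alpha)$ be the least capacity of a Steiner cut obeying $\alpha$.

**Theorem 1.** Fix $f,r\ge1$. For every $G$ and $S$ there is a deterministic data structure of $O(k^2+n)$ words that, given a pattern $\alpha$ on at most $r$ vertices, decides in $O(1)$ time whether $\mu(\alpha)\le\lambda+f$. If so, it returns $\mu(\alpha)$ in $O(1)$ time and an optimal cut in $O(n)$ time.

**Corollary 2.** Fix $f$. There is a deterministic oracle of $O(k^2+n)$ words that, after any mixture of at most $f$ edge insertions and failures, returns the Steiner mincut capacity in $O(1)$ time and a Steiner mincut in $O(n)$ time.

*Proof.* With $i$ insertions and $d$ failures, the new mincut has capacity at most $\lambda+i$. Its capacity in $G$ is therefore at most $\lambda+i+d\le\lambda+f$. The change in a cut's capacity depends only on its pattern on the endpoints of the updated edges. Try all of these at most $4^f$ patterns. ∎

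**Theorem 3.** For every $G$ and $S$, the minimum+1 pair query of [5] can be answered using $O(n)$ words, with $O(1)$ time for the test and $O(n)$ time for reporting the cut.

| Problem ($f$ fixed) | Previous space | This paper |
|---|---|---|
| Minimum+1 pair query, with the cut | $O(n(k+1))$ | $O(n)$ |
| Two updates, with the cut | $O(n(k+1))$ | $O(k^2+n)$ |
| $f\ge3$ arbitrary updates, $S=V$ | $\tilde O(n^3)$ | $O(n)$ |
| $f\ge3$ arbitrary updates, any $S$ | $\tilde O(\lvert S\rvert n^2)$ | $O(k^2+n)$ |

Corollary 2 settles the open problem of [5] for every fixed $f$. By the lower bound of [5], its $k^2$ term is optimal up to the word size.

Theorem 3 is optimal for every $|S|$. Take a path with terminal ends and edge multiplicities $1,2,3,2,3,\dots$. The answers determine the matching formed by the triple edges, which takes $\Omega(n\log n)$ bits.

The hidden constants in Theorem 1 grow very fast with $f$, so [8] remains preferable for growing $f$. For $|S|=2$, Corollary 2 essentially matches [8]. As in [5], we do not bound the preprocessing time.

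## 2. Private terminals

Put $\theta=\lambda+f$ and fix a terminal $s_0$. Constants may depend on $f$ and $r$. We use submodularity and posimodularity,
$$c(X)+c(Y)\ge c(X\cap Y)+c(X\cup Y),\qquad c(X)+c(Y)\ge c(X\setminus Y)+c(Y\setminus X).$$
Both hold for every symmetric submodular function. For $c$, the slack in the first is twice the number of edges between $X\setminus Y$ and $Y\setminus X$.

Static dictionaries, lowest common ancestors and level ancestors take linear space and constant query time [4, 12]. We also use the following standard result.

**Important cuts** [9, §8.2]. For vertices $v\ne z$ and an integer $\gamma$, there is a family of at most $4^\gamma$ edge cuts between $v$ and $z$, each of size at most $\gamma$, with the following property. For every $v$–$z$ edge cut $F$ with $|F|\le\gamma$, some member leaves reachable from $v$ every vertex that $F$ leaves reachable.

In a list of sets, an element is *private* to a set if it lies in that set and no other. A vertex set is *connected* if it induces a connected subgraph. Part (a) below is a form of the 3-star lemma [11, 5]. Part (b) combines it with the anti-isolation argument (see [16]).

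**Lemma 4.** Let $K_1,\dots,K_p$ be Steiner cuts of capacity at most $\lambda+g$ that contain a common vertex $v$, each having a private terminal.

(a) If $v$ is a terminal and $\lambda>3g$, then $p\le2$.

(b) If every $K_i$ is connected, then $p\le q(g):=2\gamma4^\gamma$, where $\gamma=4g+4$.

Here $\lambda$ may be any lower bound on the capacities of Steiner cuts.

*Proof.* Assume $p\ge3$. Put $I(x)=\{i:x\in K_i\}$, $V_i=\{x:I(x)=\{i\}\}$ and $L=\{x:|I(x)|\ge3\}$. Each $V_i$ is a Steiner cut, so
$$D:=\sum_i c(K_i)-\sum_i c(V_i)\le pg.$$
An edge $xy$ contributes $d=|I(x)\triangle I(y)|$ to the first sum and at most $d$ to the second. If $x\in L$, it contributes at most $d/2$ to the second: the contribution is zero unless $|I(y)|=1$, in which case it is one and $d\ge2$.

(a) Keep only three of the sets. Then $L$ is a Steiner cut, and each edge leaving $L$ contributes at least 1 to $D$. Hence $\lambda\le3g$, a contradiction.

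(b) Follow a path in $K_i$ from $v\in L$ to the private terminal of $K_i$. Let $y_i$ be its first vertex outside $L$. Form a graph $G^*$ from the edges touching $L$, a new vertex $z$, and $p$ new edges $e_i=y_iz$.

Each $y_i$ lies in at most two of the sets. So the capacities of the $K_i$ in $G^*$ sum to at most $2D+2p\le p\gamma/2$, and at least $p/2$ of them are at most $\gamma$. Each such $K_i$ gives a $v$–$z$ cut leaving $y_i$ reachable from $v$, so some important cut contains $e_i$. Thus $p/2\le\gamma4^\gamma$. ∎

We apply Lemma 4 through two observations.

- **Minimal hitting sets.** Suppose a terminal set $Z$ is minimal subject to meeting all members of a family. Each $t\in Z$ has a *witness*, a member meeting $Z$ exactly in $t$. The witnesses have private terminals.
- **Minimal covers.** The members of a minimal subfamily covering all terminals in the union of a family have private terminals.

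Let $\mathcal K_g$ be the family of connected Steiner cuts of capacity at most $\lambda+g$, and put $q=q(4f)$. By the first observation, every vertex $v$ has a set $P(v)$ of at most $q$ terminals meeting every member of $\mathcal K_{4f}$ that contains $v$. We store these sets.

## 3. Reduction to proper patterns

Let $m(\alpha)$ be the least capacity of any set obeying $\alpha$. A pattern *splits* $X$ if it puts one element of $X$ in and another out. It is *proper* if it splits $S$. To *evaluate* a number means to return it if it is at most $\theta$, and $\infty$ otherwise.

**Lemma 5.** For Theorem 1 it suffices to evaluate $m$ on proper patterns of bounded size, in $O(1)$ time and $O(k^2+n)$ space.

*Proof.* Try both sides for $s_0$ and complement if necessary. We may then assume that $\alpha=(A,B)$ has $s_0\in B$ and size at most $r+1$.

For $0\le d\le f$, take a minimal terminal set meeting all members of $\mathcal K_d$. Let $Q_d$ be this set, truncated to $q(r+1)+1$ elements if it is larger. We claim that if $\mu(\alpha)\le\theta$, some optimal cut contains a terminal of $\bigcup_dQ_d\cup\bigcup_{v\in A}P(v)$. Adding each of these terminals to $A$ in turn then yields $\mu(\alpha)$.

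Let $C$ be optimal, let $K$ be a component of $G[C]$ containing a terminal, and put $d=c(K)-\lambda\le f$. If $K$ meets $A$ or $Q_d$, the claim holds. Otherwise $Q_d$ was truncated. Each vertex lies in at most $q$ witnesses of $Q_d$, so some witness $K'$ avoids $A\cup B$. Then $(C\setminus K)\cup K'$ obeys $\alpha$, meets $Q_d$, and has capacity at most $c(C)$.

For reporting, the optimal sets for a proper pattern are closed under intersection. A vertex lies in the smallest one exactly when putting it out is inconsistent with the pattern or raises $m$. So $n$ more queries give a cut. ∎

## 4. An abstract linear-space oracle

Let $\kappa$ be an integer-valued symmetric submodular function on the subsets of $\Omega$, with $|\Omega|\ge2$ and $\kappa(\emptyset)=0$. A set $X$ is

- *light* if $\kappa(X)\le\theta$;
- *nontrivial* if $X\ne\emptyset,\Omega$;
- *well-linked* if $\max\{\kappa(Y),\kappa(X\setminus Y)\}\ge\kappa(X)$ for all $Y\subseteq X$.

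Let $\mathcal F$ be a family of light sets that contains $\emptyset$ and is closed under complement. Let $\varphi$ equal $\kappa$ on $\mathcal F$ and $\infty$ elsewhere. The *$X$-type* of $Y\subseteq X$ is the function $Z\mapsto\varphi(Y\cup Z)$ on subsets $Z$ of $\overline X$. Assume the following for a constant $b$.

- **(T1)** Every nontrivial $X$ has $\kappa(X)\ge\theta-b$.
- **(T2)** A list of members of $\mathcal F$ with a common element, each having a private element, has length at most $b$.
- **(T3)** For each nontrivial light $X$ there are at most $b$ $X$-types. Also, some set of at most $b$ elements meets every member of $\mathcal F$ that meets both $X$ and $\overline X$.
- **(T4)** A member of $\mathcal F$ splits at most $b$ sets in any family of disjoint well-linked light sets.

In a tree with leaf set $\Omega$, the *branches* at an internal node are the leaf sets of the components left by deleting that node. A set is *narrow* at the node if it meets at most $2^{b+1}+b$ branches. The next construction uses Korhonen's idea of doubly well-linked separations [14].

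**Lemma 6.** There is a tree $\mathcal T$ with leaf set $\Omega$ and $O(|\Omega|)$ nodes such that, at every internal node:

1. Each branch is a singleton or is light.
2. For each $C\in\mathcal F$, either $C$ or $\overline C$ is narrow.
3. For each branch $X$, there is a set $\Gamma(X)\ni X$ of $O(1)$ branches whose union contains every narrow member of $\mathcal F$ meeting $X$.

*Proof.* Start with a star. Suppose the branches at a node can be divided into two groups of at least two branches each, with both unions light and well-linked. Then split the node accordingly. Repeat as long as possible. The resulting tree has $O(|\Omega|)$ nodes and satisfies (1), and all its branches are well-linked.

For a branch $X$ and any set $C$, submodularity and posimodularity give
$$\begin{aligned}\kappa(X\cap C)\ge\kappa(X)&\implies\kappa(C\cup X)\le\kappa(C),\\ \kappa(X\setminus C)\ge\kappa(X)&\implies\kappa(C\setminus X)\le\kappa(C).\end{aligned}\tag{1}$$
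At least one hypothesis holds, since $X$ is well-linked.

Suppose a light union $W$ of branches has at least $2^{b+1}$ branches on each side. If $W$ is not well-linked, write $W=Y\sqcup Y'$ with both values below $\kappa(W)$. For a branch $X\subseteq W$, we may assume $\kappa(X\cap Y)\ge\kappa(X)$. By (1), moving all of $X$ into $Y$ increases neither value. So we may take $Y$ and $Y'$ to be unions of branches. Replace $W$ by the one with more branches. Do the same if $\overline W$ is not well-linked.

Each step lowers $\kappa$ and at worst halves the number of branches on the smaller side. By (T1) the process stops within $b$ steps. It then gives a way to split the node, a contradiction.

Now let $C\in\mathcal F$. By (1), we can turn $C$ into a light union of branches by changing only the branches it splits. By (T4) there are at most $b$ of those. This proves property 2.

A member meeting $X$ and another branch contains one of at most $b$ fixed elements, by (T3) or because $X$ is a singleton. By (T2), the union of the narrow members containing a fixed element is covered by $b$ of them. This proves property 3. ∎

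The oracle runs a finite automaton on this tree, in the spirit of [15].

**Lemma 7.** Using $O(|\Omega|)$ words, one can compute in $O(1)$ time the minimum of $\varphi$ over the sets obeying a given pattern of bounded size.

*Proof.* Root $\mathcal T$ at an internal node, and let $X_z$ be the set of leaves below $z$. There are $O(1)$ $X_z$-types for every $z$. At the root, a type is just a value of $\varphi$. Number the types, and store at $z$ those of $\emptyset$ and $X_z$.

The *record* of $C\in\mathcal F$ at an internal node $z$ lists the types of $C\cap X_y$ for $y=z$ and for all children $y$. At each branch $X$ of $z$, store the distinct records of those $C$ that have a narrow side meeting $X$. The branches outside $\Gamma(X)$ lie all inside or all outside such a $C$. Hence there are $O(1)$ such records, each described by $O(1)$ words.

Let $\alpha=(A,B)$ be the query. If $A$ or $B$ is empty, the answer is 0. Otherwise call $z$ *active* if $X_z$ meets $A\cup B$. For each active $z$ we define a set $\Sigma_z$ of types with two properties:

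- (i) Each is the type of a subset of $X_z$ that obeys $\alpha$ on $X_z$.
- (ii) For every $C\in\mathcal F$ obeying $\alpha$, the type of $C\cap X_z$ is included.

The answer is then the least value in $\Sigma_{\rm root}$.

At a leaf, $\alpha$ determines the type. At an internal node $z$, scan the records stored at the active child branches and at the parent branch. Accept a record if its type at each active child $y$ lies in $\Sigma_y$. Let $\Sigma_z$ consist of the $X_z$-types of the accepted records.

Property (i) holds because replacing $C\cap X_y$ by a set of the same $X_y$-type does not change the $X_z$-type. Property (ii) holds because the narrow side of $C$ meets $A\cup B$, and so meets a scanned branch.

If $y$ is the only active child of $z$, then $(z,\Sigma_z)$ is a function of $(y,\Sigma_y)$ alone. This function defines a forest on the $O(|\Omega|)$ pairs (node, set of types). One level-ancestor query in this forest skips a whole run of such steps. The remaining $O(1)$ nodes are lowest common ancestors of query leaves, and we process them directly. ∎

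## 5. The case $\lambda\le6f$

Here $\theta\le7f$. Take $\Omega=V$ and $\kappa=c$. Let $\mathcal F$ consist of $\emptyset$, $V$, and the light sets with both sides connected.

(T1) is trivial. (T2) is Lemma 4(b) with all vertices as terminals, lower bound 0 and $g=\theta$. Since $G$ is connected, every well-linked set is connected. So each well-linked set split by $C$ contains an edge leaving $C$, which gives (T4).

For (T3), let $\partial X$ be the at most $\theta$ vertices of $X$ with a neighbour outside $X$. Every connected set meeting both $X$ and $\overline X$ meets $\partial X$. The type of $Y\subseteq X$ is determined by the following bounded data:

- the set $Y\cap\partial X$;
- the number of edges between $Y$ and $X\setminus Y$, truncated at $\theta+1$;
- for each of $G[Y]$ and $G[X\setminus Y]$, how its components partition its vertices in $\partial X$, and whether zero, one or more of its components avoid $\partial X$.

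So Lemma 7 applies. Write $m_{\mathcal F}$ for its answers.

Every edge cut is a disjoint union of minimal edge cuts, and minimal edge cuts have connected sides. Hence every light set is a symmetric difference of $\theta$ members of $\mathcal F$ whose capacities sum to its own. Conversely, $c(X\triangle Y)\le c(X)+c(Y)$.

We therefore evaluate $m(\alpha)$ by minimizing $\sum_{i=1}^\theta m_{\mathcal F}(\alpha_i)$ over the $O(1)$ ways of writing $\alpha$ as a sum modulo 2 of patterns $\alpha_1,\dots,\alpha_\theta$ on the same domain. This proves Theorem 1 in this case, with $O(n)$ space.

**In Sections 6–8 we assume $\lambda>6f$.**

## 6. Patterns on terminals

For $X\subseteq S$ put $\kappa(X)=m(X,S\setminus X)$. This function is symmetric and submodular. For a pattern $\alpha$ on terminals, $m(\alpha)$ is the minimum of $\kappa$ over subsets of $S$ obeying $\alpha$.

The *excess* of a nontrivial $X\subseteq S$ is $\kappa(X)-\lambda\ge0$. Submodularity and Lemma 4(a) give two facts.

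- **(E1)** If two sets have a common element and a common non-element, their union and intersection each have excess at most the sum of their excesses.
- **(E2)** Three sets of excess at most $2f$ with a common element cannot all have private elements.

The next definition and lemma apply to both $(S,\kappa)$ and $(V,c)$. A set $X$ is *$\pi$-swappable* if, for any two light sets obeying the pattern $\pi$, exchanging their parts inside $X$ does not increase the sum of their values.

We write unions of compatible patterns by juxtaposition. We write $x\simeq y$ if $x=y$ or both exceed $\theta$. This relation is preserved by adding nonnegative numbers and by taking minima.

**Lemma 8.** Let $\pi,\alpha,\beta$ be compatible. Suppose that, outside the domain of $\pi$, each vertex of $\alpha$ is separated from each vertex of $\beta$ by some $\pi$-swappable set. Then
$$m(\pi\alpha\beta)\simeq m(\pi\alpha)+m(\pi\beta)-m(\pi).$$

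*Proof.* First suppose one set does all the separating. If the right side is at most $\theta$, optimal sets for $\pi\alpha$ and $\pi\beta$ are light. Swapping gives sets obeying $\pi\alpha\beta$ and $\pi$, which proves "$\le$". If the left side is at most $\theta$, swapping optimal sets for $\pi\alpha\beta$ and $\pi$ proves "$\ge$". Together these give $\simeq$.

In general, the swappable sets cut the ground set into cells. Repeated use of the first case gives
$$m(\pi\gamma)\simeq m(\pi)+\sum_i\bigl(m(\pi\gamma_i)-m(\pi)\bigr),$$
where the $\gamma_i$ are the restrictions of a pattern $\gamma$ to the cells. Apply this to $\alpha$, $\beta$ and $\alpha\beta$. Outside the domain of $\pi$, no cell meets both $\alpha$ and $\beta$, so the result follows. ∎

A light cut may have very many edges. Nevertheless, a bounded set of terminals controls the interaction between its sides.

**Lemma 9 (portals).** Every nontrivial light $X\subseteq S$ has a set $\Pi(X)$ of $O(1)$ terminals such that:

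- $\Pi(X)$ meets every light set that meets both $X$ and $\overline X$;
- $X$ is $\pi$-swappable for every pattern $\pi$ on terminals whose domain contains $\Pi(X)$.

*Proof.* Let $\Pi_1\subseteq X$ be minimal subject to meeting all light sets that meet both sides. It is nonempty, since $S$ is such a set. If it had three elements with witnesses $C_1,C_2,C_3$, the sets $C_i\cup\overline X$ would have excess at most $2f$ by (E1), contradicting (E2). So $|\Pi_1|\le2$. Define $\Pi_2\subseteq\overline X$ in the same way, and put both in $\Pi(X)$.

Let $C,C'$ be light sets agreeing on $\Pi_1\cup\Pi_2$. A light set splits both $X$ and $\overline X$ exactly when it splits both $\Pi_1$ and $\Pi_2$. So either both of $C,C'$ do this or neither does.

*Neither does.* If they leave the same side unsplit, they agree on that side, and swapping preserves the pair $\{C,C'\}$. Otherwise, after renaming and complementing, $C\subsetneq X$ and $C'$ does not split $X$. Then $\overline C$ meets both sides, so it meets $\Pi_1$. Hence $C'\cap X=\emptyset$. Swapping gives $\emptyset$ and $C\cup C'$, and submodularity applies.

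*Both do.* Fix one of the at most four patterns on $\Pi_1\cup\Pi_2$ that split both sets. Say it puts $a\in X$ and $a'\in\overline X$ in. Consider all light sets obeying it.

For two such sets, (E1) shows that $C\cap X$, $C'\cap X$ and $C\cap C'$ have excess at most $2f$. All three contain $a$, and $a'$ is private to the third. By (E2), the first two are nested. So the parts inside $X$ form a chain $Y_1\subsetneq\dots\subsetneq Y_u$. Likewise the parts outside $X$ form a chain $Z_1\subsetneq\dots\subsetneq Z_v$.

Let $M_{ij}$ be the excess of $Y_i\cup Z_j$. If $Y_i=C\cap X$ and $Z_j=C'\setminus X$, then $Y_i\cup Z_j=Y_i\cup(C\cap C')\cup Z_j$. Thus $0\le M_{ij}\le6f$ by (E1). By submodularity, the integers
$$\delta_{ij}=M_{i+1,j}+M_{i,j+1}-M_{ij}-M_{i+1,j+1}$$
are nonnegative. Their sum telescopes to $M_{u1}+M_{1v}-M_{11}-M_{uv}\le12f$.

For each of the at most $12f$ indices $i$ with some $\delta_{ij}>0$, add one element of $Y_{i+1}\setminus Y_i$ to $\Pi(X)$. If $Y_i$ and $Y_{i'}$ agree on $\Pi(X)$, all $\delta$'s between these two rows vanish. Then $M_{i'j}-M_{ij}$ does not depend on $j$, so swapping preserves the sum. ∎

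**Proposition 10.** The family of all light subsets of $S$ satisfies (T1)–(T4). Hence $m$ can be evaluated on terminal patterns of bounded size in $O(1)$ time and $O(|S|)$ space. This uses only that $\lambda>6f$ is a lower bound on the capacities of Steiner cuts.

*Proof.* (T1) is clear, and (T2) follows from (E2). If a light $C$ split three disjoint light sets $X_i$, the sets $C\cup X_i$ would contradict (E1) and (E2). This gives (T4).

For (T3), it remains to count types. Regard $Y\subseteq X$ and $Z\subseteq\overline X$ as patterns with domains $X$ and $\overline X$. Let $\pi$ be the pattern of $Y\cup Z$ on $\Pi(X)$. By Lemmas 8 and 9,
$$\kappa(Y\cup Z)\simeq m(\pi Y)+m(\pi Z)-m(\pi).$$
So the type of $Y$ is determined by $Y\cap\Pi(X)$ and the evaluations of $m(\pi Y)$ for $O(1)$ patterns $\pi$. Each evaluation lies in $\{0,\lambda,\dots,\theta,\infty\}$. ∎

## 7. A quadratic oracle for any vertex subset

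We first treat a fixed source and sink. The argument applies the classical linear representation of gammoids [13] to a residual graph. Residual graphs and algebraic flow oracles are also combined in [8].

**Lemma 11.** Let $I,O\subseteq V$ be disjoint, with $I$ possibly empty. There are entries $M[x,y]$ of $O(1)$ words, for $x,y\in V$, with the following property. For any nonempty pattern $(A,B)$ of bounded size compatible with $(I,O)$, the number
$$\min\{m(I\cup A,O\cup B),\ m(I,O)+f+1\}$$
can be computed in $O(1)$ time from the entries with $x,y\in A\cup B$.

*Proof.* Contract $I$ and $O$ to a source and a sink, using a dummy vertex for an empty set. Take an integral maximum flow. The capacity of each source–sink cut is $m(I,O)$ plus its outgoing residual capacity.

Represent residual capacities by parallel arcs, keeping at most $f+1$ copies of each. Give each vertex $f+1$ *entry* arcs from new vertices and $f+1$ *exit* arcs to new vertices. Consider arc-disjoint paths from the entries of $I\cup A$ to the exits of $O\cup B$. By Menger's theorem, their maximum number equals the required increase in $m$, when both are truncated at $f+1$. They correspond to vertex-disjoint paths in the line digraph, which has $n^{O(1)}$ nodes.

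Let $\mathbf X$ be a matrix indexed by these nodes, with distinct indeterminates on the diagonal and on the arcs, and zeros elsewhere. For $|J|=|J'|$, Jacobi's identity says that $\det\mathbf X^{-1}[J,J']\ne0$ exactly when deleting rows $J'$ and columns $J$ from $\mathbf X$ leaves a nonzero determinant. That happens exactly when there is a bijection, along arcs and loops, from the nodes outside $J'$ to those outside $J$. Equivalently, there are $|J|$ disjoint paths from $J$ to $J'$.

Only polynomially many of these determinants have $|J|$ bounded. By the Schwartz–Zippel lemma, some substitution from a prime field of polynomial size keeps all the nonzero ones nonzero, including $\det\mathbf X$. Fix such a substitution. The number of paths is now the rank of a bounded submatrix of $\mathbf X^{-1}$.

Let $M[x,y]$ hold $m(I,O)$ and the block of $\mathbf X^{-1}$ from the entries of $x$ and the source to the exits of $y$ and the sink. ∎

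Put $\nu(A,B)=m(A,B\cup S)$ for $A\subseteq N$. With $I=\emptyset$ and $O=S$, Lemma 11 computes $\nu$ whenever it is at most $f$. We treat larger values of $\nu$ as $\infty$.

**Proposition 12.** For every nonempty $U\subseteq V$, one can evaluate $m$ on proper patterns of bounded size inside $U$, in $O(1)$ time and $O(|U|^2)$ space.

*Proof.* Add $s_0$ to $U$. As before, assume the query puts $s_0$ out. Let $\mathcal K'_g$ be the members of $\mathcal K_g$ avoiding $s_0$.

**Reduction to connected cuts.** Since $2\lambda>\theta$, a Steiner cut of capacity at most $\theta$ has exactly one component containing terminals. The other components have total capacity at most $f$. We guess which query vertices lie in them and account for them by $\nu$. Every sum obtained in this way is a valid upper bound, since $c(X\cup Y)\le c(X)+c(Y)$.

It remains to do the following for a proper pattern $(A,B)$: compute a value that is at least $m(A,B)$ and at most $c(K)$ for every $K\in\mathcal K'_f$ obeying $(A,B)$.

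**Weights and levels.** Give a terminal $t$ the weight $|\{v\in U:t\in P(v)\}|$, and give nonterminals weight zero. The total weight is at most $W:=q|U|$. Any union $R$ of members of $\mathcal K_{4f}$ has weight at least $|R\cap U|$.

Put $p_j=2^{(3/2)^j-1}$, so $p_0=1$ and $p_{j+1}=\sqrt2\,p_j^{3/2}$. Let $h$ be least with $p_h>W$. A member of $\mathcal K'_f$ has *level* $j$ if its weight lies in $(W/p_{j+1},W/p_j]$. Every member meeting $U$ has a level in $[0,h)$.

For $d\in\{1,2,4\}$, let $R^d_j(v)$ be the union of the members of $\mathcal K'_{df}$ that contain $v$ and have weight at most $dW/p_j$. Its terminals are covered by $q$ of those members, so
$$|R^d_j(v)\cap U|\le qdW/p_j.\tag{2}$$
If $K\in\mathcal K'_g$ and $K'\in\mathcal K'_{g'}$ share a terminal, then $K\cup K'\in\mathcal K'_{g+g'}$. Hence, for terminals $a$ and $s$,
$$s\in R^1_j(a)\implies R^1_j(s)\subseteq R^2_j(a),\qquad x,y\in R^2_j(a)\implies y\in R^4_j(x).\tag{3}$$

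Let $Z_\ell$ be a minimal terminal set meeting all sets of level less than $\ell$. Its witnesses have weight above $W/p_\ell$, and each terminal lies in at most $q$ of them. Therefore $|Z_\ell|\le qp_\ell$.

**What is stored.** For $0\le j<\ell\le h$ and $s\in Z_\ell$ with $R^1_j(s)\ne\emptyset$, apply Lemma 11 with $I=\{s\}$ and $O=V\setminus R^1_j(s)$. Here $m(I,O)\ge\lambda$, because $s_0\in O$. In a dictionary keyed by $(j,\ell,s,x,y)$, store $M[x,y]$ for $x,y\in R^1_j(s)\cap U$, provided that

- $\ell=j+1$, or
- $y\in R^4_{\ell+1}(x)$.

By (2), the number of stored entries is at most
$$\sum_j qp_{j+1}\Bigl(\frac{qW}{p_j}\Bigr)^2+\sum_\ell \ell\, qp_\ell\,|U|\,\frac{4qW}{p_{\ell+1}}=O(|U|^2)\sum_j\frac{j+1}{\sqrt{p_j}}=O(|U|^2).$$

For each terminal $a\in U$, also store:

- for each $x\in U$, the largest $j\le h$ with $x\in R^2_j(a)$, if there is one;
- for each $j<\ell\le h$, a minimal set $Z(a,j,\ell)\subseteq Z_\ell$ meeting all sets that contain $a$ and have level in $[j,\ell)$.

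The set $Z(a,j,\ell)$ has at most $q$ elements, and by minimality it lies in $R^1_j(a)$. These tables take $O(|U|^2+|U|h^2)=O(|U|^2)$ words.

**The query.** Put $T=A\cup B$ and choose a terminal $a\in A$. The set $T\cap R^2_i(a)$ shrinks as $i$ grows. So the first table divides the levels into $O(1)$ intervals on which this set is constant. In each interval, make each of the last two levels a piece of its own, and let the remaining levels form one piece. Every piece $[j,\ell)$ then satisfies
$$\ell=j+1\quad\text{or}\quad T\cap R^2_j(a)=T\cap R^2_{\ell+1}(a).$$

For each piece and each $s\in Z(a,j,\ell)$, (3) shows that all entries on $T\cap R^1_j(s)$ are stored. We identify this set by looking up the diagonal entries. If it contains $A$, we evaluate $m(I\cup A,O\cup B)$ by Lemma 11. The other vertices of $B$ already lie in $O$. Return the least result.

Every result is at least $m(A,B)$. If $K\in\mathcal K'_f$ obeys $(A,B)$ and has level in $[j,\ell)$, it contains some $s\in Z(a,j,\ell)$. Then $K\subseteq R^1_j(s)$, so the result for $s$ is at most $c(K)$. ∎

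## 8. Completing the proof of Theorem 1

We first show that the nonterminals interact with the terminals through only $O(k+1)$ of them.

**Lemma 13.** There is $H\subseteq S$ with $2\le|H|=O(k+1)$, containing $P(w)$ for every $w\in N$, such that $S$ is $\pi$-swappable in $(V,c)$ for every proper pattern $\pi$ whose domain contains $H$.

*Proof.* Start with two terminals and all sets $P(w)$, $w\in N$. Fix $w\in N$ and distinct $a,b\in P(w)$. Among the cuts of capacity at most $\theta$ that contain $a$ and avoid $b$, let $\mathcal A$ be those containing $w$ and $\mathcal B$ those avoiding $w$. If both are nonempty, put $I=S\cap\bigcap\mathcal A$ and $J=S\cap\bigcup\mathcal B$. Add to $H$:

1. a minimal subset of $I$ meeting $\overline{C'}$ for every $C'\in\mathcal B$ with $I\not\subseteq C'$;
2. a minimal subset of $S\setminus J$ meeting every $C\in\mathcal A$ with $C\cap S\not\subseteq J$;
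3. all neighbours of $w$ in $J\setminus I$.

By Lemma 4(a), the first two sets have size at most two. By the same lemma, two members of $\mathcal B$ cover $J$, and the complements of two members of $\mathcal A$ cover $S\setminus I$. For $C\in\mathcal A$ and $C'\in\mathcal B$, both $C\cap C'$ and $C\cup C'$ are Steiner cuts. So at most $f$ edges join $C\setminus C'$, which contains $w$, to $C'\setminus C$. The third set therefore has size at most $4f$. Doing this for all $w,a,b$ gives $|H|=O(k+1)$.

Let $C,C'$ be Steiner cuts of capacity at most $\theta$ that agree on $H$. We claim that no edge $wx$, with $w\in N$ and $x\in S$, has both ends in $C\setminus C'$.

Suppose one does. The components of $G[C]$ and $G[\overline{C'}]$ containing this edge belong to $\mathcal K_f$. So they contain terminals $a\in P(w)$ and $b\in P(w)$ respectively. As the cuts agree on $H$, we have $C\in\mathcal A$ and $C'\in\mathcal B$ for this triple. If $x\in I$, the first added set meets $C\setminus C'$. If $x\notin J$, the second does. Otherwise the third contains $x$. Each case contradicts agreement on $H$. The same holds with $C$ and $C'$ interchanged.

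Now swap the terminal parts of $C$ and $C'$. An edge's total contribution can change only if it joins $N$ to $S$ and both its ends lie in $C\triangle C'$. By the claim, such an edge joins $C\setminus C'$ to $C'\setminus C$. It already contributes 2, so its contribution cannot increase. ∎

**Lemma 14.** Each terminal $x$ has a set $D(x)$ of $O(1)$ terminals such that $|\bigcup_xD(x)|=O(k+1)$ and the following hold.

- If $x\in H$, then $D(x)=\{x\}$.
- If $x\notin H$, and a terminal pattern $\pi$ splits $H$ and is defined on $D(x)$, then $x$ is separated from each element of $H$ by a $\pi$-swappable set in $(S,\kappa)$.

*Proof.* Take the tree of Lemma 6 for $(S,\kappa)$, and let $\mathcal T_H$ be its minimal subtree containing $H$. Call a node of $\mathcal T_H$ *key* if its degree in $\mathcal T_H$ is not two.

Mark every edge of $\mathcal T_H$ incident with a key node. At each internal key node, and for each branch $X$ there that meets $H$, also mark the edges leading to the branches in $\Gamma(X)$. This marks $O(|H|)$ edges. The two sides of each marked edge are swappable once $\pi$ is defined on its portals. For a leaf edge, use the leaf as its only portal.

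At an internal key node $z$, let $L_z$ be the union of the branches with unmarked edges. It avoids $H$. A light set that splits $H$ has a narrow side meeting $H$, and that side avoids $L_z$. So the set does not split $L_z$. Hence $L_z$ is $\pi$-swappable whenever $\pi$ splits $H$ and is defined on one fixed element of $L_z$.

For $x\notin H$, let $z$ be the nearest node of $\mathcal T_H$. There are three cases.

- If $z$ is not key, it lies on a path between consecutive key nodes. Each element of $H$ is separated from $x$ by one of the two marked end edges of that path. Let $D(x)$ be their portals.
- If $z$ is key and the edge from $z$ towards $x$ is marked, let $D(x)$ be the portals of that edge.
- Otherwise $x\in L_z$. Let $D(x)$ consist of the fixed element of $L_z$. ∎

**The data structure.** Store the following.

- The oracle of Proposition 10 and the sets $D(x)$.
- The oracle of Proposition 12 for $U=N\cup\bigcup_xD(x)$, which contains $H$, and the table for $\nu$ on $N$.
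- For each terminal $t$, a set $H(t)\subseteq H$ of size at most two that meets every nontrivial light subset of $S$ containing $t$ and meeting $H$. It exists by (E2).
- If $H\ne S$, the oracle of Proposition 10 for the graph $G'$ obtained by contracting $H\cup N$, with all vertices as terminals and the same $\lambda$ and $\theta$. It applies because every nontrivial cut of $G'$ has capacity at least $\lambda$.

The total space is $O(k^2+n)$.

Let a proper query consist of a pattern $\alpha$ on terminals and a pattern $\beta$ on nonterminals. We compute $O(1)$ upper bounds on $m(\alpha\beta)$. One of them is exact whenever $m(\alpha\beta)\le\theta$.

**Optimal cuts that split $H$.** Choose a terminal $a$ put in by $\alpha$ and a terminal $b$ put out. Enumerate the patterns $\pi$ on
$$H(a)\cup H(b)\cup\bigcup_{x\in\operatorname{dom}\alpha}D(x)$$
that are compatible with $\alpha$ and split $H$. Every cut of capacity at most $\theta$ that obeys $\alpha$ and splits $H$ obeys one of them.

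Let $\sigma$ be any pattern with domain $H$ compatible with $\pi$. It is also compatible with $\alpha$, since $D(x)=\{x\}$ on $H$. Apply Lemma 8 first with Lemma 13 and then with Lemma 14:
$$m(\pi\sigma\alpha\beta)\simeq m(\pi\sigma\alpha)+\bigl(m(\pi\sigma\beta)-m(\pi\sigma)\bigr)\simeq m(\pi\sigma\beta)+m(\pi\alpha)-m(\pi).$$
Minimizing over $\sigma$ gives
$$m(\pi\alpha\beta)\simeq m(\pi\beta)+m(\pi\alpha)-m(\pi).$$
Proposition 12 evaluates the first term on the right, and Proposition 10 evaluates the other two. If any of the three exceeds $\theta$, so does the left side.

**Optimal cuts that do not split $H$.** We try both the query and its complement, so assume that the optimal cut $C$ avoids $H$. A component of $G[C]$ containing a terminal and a nonterminal $w$ would meet $P(w)\subseteq H$. So there is no such component, and
$$c(C)=c(C\cap S)+c(C\cap N),\qquad c(C\cap N)\le f.$$
If $\alpha$ puts no element of $H$ in, evaluate $\alpha$ in $G'$ with the contracted vertex out, and add $\nu(\beta)$. This sum is at most $c(C)$. It is always at least $m(\alpha\beta)$, because the union of the two corresponding sets obeys $\alpha\beta$.

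With Lemma 5 and Section 5, this proves Theorem 1. ∎

## 9. Proof of Theorem 3

Call a pair $u,v$ *relevant* if $\mu(\{u\},\{v\})=\lambda+1$. For $j=0,1$, not being separated by a Steiner cut of capacity at most $\lambda+j$ is an equivalence relation. Two class labels per vertex therefore decide relevance.

We will store, in $O(n)$ words, a collection of Steiner cuts of capacity at most $\lambda+1$ that separates every relevant pair. Each cut will have an $O(1)$-word name from which it can be listed in $O(n)$ time.

This suffices. As in Cheng and Hu's ancestor tree [7], split $V$ recursively by stored cuts for as long as possible. The lowest common ancestor of a relevant pair in the resulting binary tree names a separating cut.

Two cuts *cross* if all four intersections of their sides are nonempty. A cross-free family on $p$ vertices is represented by the edges of a tree of size $O(p)$, with the vertices distributed among its nodes. This includes laminar families.

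**Step 1: removing nontrivial mincuts.** Take the tree of a maximal cross-free family of Steiner mincuts. For each node, form a *torso* by contracting the far side of each incident tree edge to a terminal. The torsos have $O(n)$ vertices in total, and a cut of a torso expands to a cut of $G$ in $O(n)$ time. By maximality, every Steiner mincut of a torso has a single terminal as one side. Call such a terminal *tight*.

A relevant pair $u,v$ lies at a single node. Let $C$ be a Steiner cut of capacity $\lambda+1$ separating it, and let $X$ be a set contracted at that node. Both sets split $S$. So, after possibly complementing $C$, both $C\cap X$ and $\overline{C\cup X}$ contain terminals. Then $C\cup X$ is a Steiner cut separating $u,v$, and $c(C\cup X)\le c(C)$. Doing this for each $X$ gives a separating cut of the torso.

We now work in one torso. Neither $u$ nor $v$ is tight. Call a set *lone* if it contains exactly one terminal and that terminal is tight.

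**Step 2: cuts with a lone side.** Suppose $u,v$ are separated by a lone set $C$ of capacity $\lambda+1$, with terminal $x$. If the torso has exactly two terminals and both are tight, then both sides are lone. In that case fix a nonterminal $\rho$ of the torso, and use only sides avoiding $\rho$ throughout this step (compare the covering technique of [2]).

Suppose first that $C$ is disconnected. Its component containing $x$ has capacity $\lambda$, and the remainder $Z$ is terminal-free with $c(Z)=1$. The component does not separate $u,v$, so $Z$ does. For a fixed Steiner mincut $C^*$ of $G$, the Steiner cut $C^*\triangle Z$ then separates $u,v$ and has capacity at most $\lambda+1$. All such sets $Z$ are sides of bridges of $G$, so they form one cross-free family. Store it together with $C^*$.

For connected $C$, let $R_x$ be the union of the connected lone sets with terminal $x$ and capacity at most $\lambda+1$. By Lemma 4(b), each vertex of the torso lies in at most $q(1)$ sets $R_x$. Put
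$$\mathcal Y_x=\{Y:\ \emptyset\ne Y\subseteq R_x\setminus\{x\},\ c(Y\cup\{x\})\le\lambda+1\}.$$
Suppose $Y,Y'\in\mathcal Y_x$ intersect. Neither $(Y\cap Y')\cup\{x\}$ nor $Y\cup Y'\cup\{x\}$ has a tight singleton as a side; this is where $\rho$ is used. Both therefore have capacity at least $\lambda+1$. Submodularity gives $Y\cap Y',\,Y\cup Y'\in\mathcal Y_x$.

Store a maximal laminar subfamily $\mathcal L_x\subseteq\mathcal Y_x$, each member $Y$ standing for the cut $Y\cup\{x\}$. This takes $O(|R_x|)$ words, hence $O(n)$ in total.

Suppose $Y\in\mathcal Y_x$ contains $u$ but not $v$, and no member of $\mathcal L_x$ separates them. Intersect $Y$ with the smallest member containing $u$, if there is one. Then add all maximal members avoiding $u$ that meet the result. We obtain a set of $\mathcal Y_x$ that separates $u,v$ and is laminar with $\mathcal L_x$. This contradicts maximality.

**Step 3: the remaining cuts.** Let $\mathcal A$ be the Steiner cuts of the torso of capacity at most $\lambda+1$ in which neither side is lone and neither side consists of just two tight terminals. Store a maximal cross-free subfamily $\mathcal L$ of $\mathcal A$.

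Let $u,v$ be a relevant pair not covered by Step 2. Every Steiner cut $C$ of capacity at most $\lambda+1$ separating them belongs to $\mathcal A$. Let $X$ be a side of a member of $\mathcal A$ with $u,v\notin X$. We claim that $C$ can be changed inside $X$ so that it no longer splits $X$ and remains such a cut.

Every subset of $X$ that contains a terminal has capacity at least $\lambda+1$, unless it is a tight singleton. As in Step 1, assume that $C\cap X$ and $\overline{C\cup X}$ contain terminals.

- If $C\cap X$ is not a tight singleton, then $C\cup X$ works by submodularity.
- Otherwise, since neither $C$ nor $X$ is lone, both $C\setminus X$ and $X\setminus C$ contain terminals. By the definition of $\mathcal A$, the set $X\setminus C$ is not a tight singleton. So $C\setminus X$ works by posimodularity.

If no member of $\mathcal L$ separated $u,v$, the sides of its members avoiding $u,v$ would form a laminar family. Applying the claim to each maximal such side would give a member of $\mathcal A$ that separates $u,v$ and crosses nothing in $\mathcal L$. This contradicts maximality.

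Thus the stored cuts separate every relevant pair, and they occupy $O(n)$ words. ∎
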